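\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}

\title{Optimal Embeddings of Diversities in $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgain's theorem embeds every $n$-point metric space in $\ell_1$ with distortion $O(\log n)$, and thereby controls the gap between flows and cuts in graphs. Bryant and Tupper asked for its analogue for diversities, which assign a value to every finite set of points and play the same role for hypergraphs. The best known upper bound was $O(n)$. We solve their problem in every dimension: the worst-case distortion of an $n$-point diversity in $\ell_1^m$ is $\Theta(\sqrt n+n/m)$. We also determine the flow--cut gap for multicommodity Steiner packing in hypergraphs. With $n$ terminals it is $\Theta(\sqrt n)$ in general, and $\Theta(\min\{\sqrt n,\ r\log n/\log r\})$ when either the supply edges or the demand sets have at most $r$ points. The proof gives a deterministic polynomial-time $O(\sqrt n)$-approximation for the general hypergraph sparsest cut problem.
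\end{abstract}

\noindent\textbf{Keywords:} Diversities, $\ell_1$ embeddings, distortion, Steiner packing, sparsest cut

\section{Introduction}

In 1985 Bourgain \cite{Bourgain} proved that any metric space with $n$ points embeds in $\ell_1$ with distortion $O(\log n)$. Linial, London and Rabinovich \cite{LLR} and Aumann and Rabani \cite{AR}, building on \cite{LR}, showed that this order is optimal and that it equals the largest ratio between the sparsest cut and the maximum concurrent flow in a graph. Since the Urysohn space contains every finite metric space, these results say exactly how far its finite subsets are from $\ell_1$.

This paper answers the same questions for \emph{diversities}, introduced by Bryant and Tupper \cite{BT12}. A diversity $(X,\delta)$ consists of a set $X$ and a real function $\delta$ on its finite subsets such that
\begin{quotation}
\noindent (D1) $\delta(A)\ge 0$, with equality exactly when $|A|\le 1$;\\
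(D2) $\delta(A\cup C)\le\delta(A\cup B)+\delta(B\cup C)$ whenever $B\ne\emptyset$.
\end{quotation}
The diversity $\ell_1^m$ is $\R^m$ with $\delta_1(A)=\sum_{i}\max_{a,b\in A}|a_i-b_i|$. A map $\phi\colon X\to\R^m$ has \emph{distortion} at most $K$ if, after rescaling $\phi$, we have $\delta(A)\le\delta_1(\phi(A))\le K\delta(A)$ for all finite $A$.

Much of the metric picture has been rebuilt in this setting. Bryant, Nies and Tupper \cite{BNT} constructed the Urysohn diversity, which contains all separable diversities. Bryant and Tupper \cite{BT14} showed that distortion in $\ell_1$ governs the flow--cut gap for packing Steiner trees in hypergraphs. The missing part has been Bourgain's theorem, which they posed as an open problem in \cite{BTopen}. That note records a lower bound of $\Omega(\log n)$, inherited from metrics, and an upper bound of $n$ due to Wu.

Our main goal is to solve this problem. Let $K(n,m)$ be the least $K$ such that every diversity with at most $n$ points embeds in $\ell_1^m$ with distortion at most $K$. We prove (Theorem~\ref{thm:main}) that for all $n\ge2$ and $m\ge1$,
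\[
K(n,m)=\Theta\Big(\sqrt n+\frac nm\Big).
\]
So the optimal distortion has order $\sqrt n$, and on the order of $\sqrt n$ coordinates are necessary and sufficient to attain it. We then consider hypergraph networks with $n$ terminals in which the supply edges, or the demand sets, have at most $r$ points. Their worst flow--cut gap is (Theorem~\ref{thm:gap})
\[
\Theta\Big(\min\Big\{\sqrt n,\ \frac{r\log n}{\log r}\Big\}\Big).
\]
The case $r=2$ contains the classical result for graphs. We also obtain an approximation algorithm (Theorem~\ref{thm:alg}). Finally, it was conjectured in \cite{BTopen} that distortion $O(\sqrt n)$ can be achieved by an embedding that looks only at pairs of points. The predicted order is right, but embeddings of that kind need distortion $\Omega(n)$ (Proposition~\ref{prop:metriconly}).

The embedding has two parts. The first merges the points greedily into larger and larger blocks. Its coordinates pay, with a loss of $O(n/k)$, for joining the points of any set into $k$ groups. The second consists of distances to random sets. It pays for joining $k$ points, with a loss of $O(k\log n/\log k)$. At $k=\sqrt n$ both losses are $O(\sqrt n)$. This short argument is in Section~\ref{s:embed}. Section~\ref{s:dim} rebuilds both parts with few coordinates, Section~\ref{s:flows} treats flows and cuts, and Section~\ref{s:lower} gives the matching lower bounds.

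The closest earlier work is that of Bryant and Tupper \cite{BT14,BTopen} and of Jozefiak and Shepherd \cite{JS}. These papers give logarithmic distortion for diameter and Steiner diversities, and the bound $O(r\log n)$ for the gap. The algorithm of \cite{JS} has ratio $O(r\log n\log r')$, where $r'$ is the largest size of a demand set. That paper also excludes polynomial-time embeddings of distortion $n^{1-\epsilon}$ based on pairs, assuming $\mathrm{P}\neq\mathrm{NP}$. A footnote in its latest version reports an explicit family, due to Kline, that appears to refute a conjectured polylogarithmic bound. We have not seen that family, and claim no priority for the existence of polynomial lower bounds.

Several of our tools adapt known ones. Distances to random sets come from \cite{Bourgain}, and the use of few densities from Matou\v{s}ek \cite{Mat97}. The greedy rule is that of Klein and Ravi \cite{KR} for node-weighted Steiner trees; see \cite{GMNS} for its relation to the cut relaxation. Lemma~\ref{lem:ckr} uses the random partitions of \cite{CKR,FRT}, and Lemma~\ref{lem:smalldim} is in the spirit of scaling distortion \cite{ABN}. A precedent for the exponent $1/2$ is that subadditive set functions have short descriptions accurate to a factor $\sqrt n\,\mathrm{polylog}\,n$ \cite{BDFKNR}.

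\section{Background and Preliminaries}\label{s:background}

All implied constants are absolute. A \emph{semidiversity} is defined like a diversity, except that it may also vanish on sets with more than one point. Its \emph{induced (pseudo)metric} is $d(x,y)=\delta(\{x,y\})$. Semidiversities are monotone, so $\diam(A)\le\delta(A)$. A collection of sets is \emph{connected} if its intersection graph is connected. Repeated use of (D2) gives
\begin{equation}\label{eq:cover}
\delta(A)\le\sum_{E\in\cT}\delta(E)\qquad\text{whenever $\cT$ is connected and covers $A$.}
\end{equation}

For $f\colon X\to\R$ write $\osc_A f=\max_A f-\min_A f$, with $\osc_\emptyset f=0$. An \emph{$\ell_1$ semidiversity of dimension $m$} is a function $\rho(A)=\sum_{i=1}^m\osc_A f_i$. Thus an embedding in $\ell_1^m$ with distortion $K$ amounts to such a $\rho$ with $\delta\le\rho\le K\delta$. If $f$ is $1$-Lipschitz then $\osc_A f\le\diam(A)\le\delta(A)$. This applies to $f=d(\cdot,Z)$, where we put $d(\cdot,\emptyset)=0$.

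A set $S$ \emph{cuts} $A$ if both $A\cap S$ and $A\setminus S$ are nonempty. Let $\chi_S(A)$ be $1$ in this case and $0$ otherwise. Then $\chi_S(A)=\osc_A\mathbf 1_S$ and
\begin{equation}\label{eq:levels}
\osc_A f=\int_\R\chi_{\{f\le t\}}(A)\,dt .
\end{equation}
Hence on a finite set the $\ell_1$ semidiversities are exactly the non-negative combinations of the $\chi_S$ \cite{BT14}.

For each finite nonempty $B$ we fix a \emph{farthest-first order} $b_1,b_2,\dots$. Here $b_1$ is arbitrary, and $b_i$ is a remaining point that maximizes $\eta_i=d(b_i,\{b_1,\dots,b_{i-1}\})$. Then $\eta_2\ge\eta_3\ge\cdots$, and $b_1,\dots,b_i$ are pairwise at least $\eta_i$ apart. Put
\[
L(B)=\sum_{i\ge2}\eta_i,\qquad N_B(t)=|\{i\ge2:\eta_i>2t\}|.
\]
The first $N_B(t)+1$ points are pairwise more than $2t$ apart. Moreover
\begin{equation}\label{eq:length}
\delta(B)\le L(B)=2\int_0^\infty N_B(t)\,dt,
\end{equation}
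where the inequality follows from \eqref{eq:cover}. All balls below are closed.

\section{Analogue of Bourgain's theorem}\label{s:embed}

In this section $(X,\delta)$ is a semidiversity, possibly infinite, and $T\subseteq X$ is a set of $n\ge2$ points. Upper bounds are proved on all of $X$ and lower bounds on $T$. A random set $Z\subseteq T$ has \emph{density} $p$ if the events $y\in Z$, for $y\in T$, are pairwise independent and have probability $p$.

\begin{lem}\label{lem:hit}
Let $k\ge2$, $j\ge1$ and $1\le N\le k$ be integers. Let $U_0,\dots,U_N\subseteq T$ be disjoint, with $U_0$ the smallest and $k^{j-1}\le|U_0|\le k^j$. If $Z$ has density $p=k^{-j}/4$, then with probability at least $N/(8k)$ it misses $U_0$ and meets some other $U_i$.
\end{lem}
\begin{proof}
Choose $U\subseteq U_1\cup\dots\cup U_N$ with $|U|=Nk^{j-1}\le k^j$. For $u\in U$, the event $Z\cap(U\cup U_0)=\{u\}$ has probability at least $p-2k^jp^2=p/2$. These events are disjoint, and $|U|p/2=N/(8k)$.
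\end{proof}

We first deal with small sets.

\begin{lem}\label{lem:small}
Let $k\ge2$ and $q$ be integers with $k^q\ge n$. There is an $\ell_1$ semidiversity $\sigma\le\diam$ on $X$ such that $L(B)\le16kq\,\sigma(B)$ for all nonempty $B\subseteq T$ with $|B|\le k$.
\end{lem}
\begin{proof}
Choose $j$ uniformly from $\{1,\dots,q\}$, then choose $Z\subseteq T$ with density $k^{-j}/4$. Put $\sigma(A)=\E\osc_A d(\cdot,Z)$, so that $\sigma\le\diam$.

Fix $t\ge0$ with $N_B(t)\ge1$. The balls in $T$ of radius $t$ about the first $N_B(t)+1$ points of $B$ are disjoint. The smallest has between $1$ and $k^q$ points, so Lemma~\ref{lem:hit} applies for at least one value of $j$. If $Z$ misses one of these balls and meets another, then $\{d(\cdot,Z)\le t\}$ cuts $B$. By \eqref{eq:levels} and \eqref{eq:length},
\[
\sigma(B)\ge\int_0^\infty\frac{N_B(t)}{8kq}\,dt=\frac{L(B)}{16kq}.\qedhere
\]
\end{proof}

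The next lemma reduces arbitrary sets to small ones. It is here that the values of $\delta$ on large sets are used.

\begin{lem}\label{lem:merge}
There is an $\ell_1$ semidiversity $\tau\le\delta$ on $X$ with the following property. For each integer $k\ge1$, every nonempty $A\subseteq T$ has a nonempty subset $B$ with $|B|\le k$ and
\[
\delta(A)\le\delta(B)+\frac{2n}{k}\,\tau(A).
\]
\end{lem}
\begin{proof}
We build partitions $\cP_0,\cP_1,\dots$ of $T$, starting from the partition into singletons and ending with $\{T\}$. Write $\pi_i(E)$ for the number of blocks of $\cP_i$ that meet $E$. Among the sets $E\subseteq T$ with $\pi_i(E)\ge2$, let $E_i$ minimize $\delta(E)/\pi_i(E)$. Let $\alpha_i$ be the minimum and put $n_i=\pi_i(E_i)$. Form $\cP_{i+1}$ by merging the blocks that meet $E_i$. Since $\sum_i(n_i-1)=n-1$ and $n_i\ge2$, we have $\sum_in_i\le2n$. Define
\[
f_{i,C}(x)=\max\{0,\alpha_i-d(x,C)\},\qquad
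\tau_i(A)=\sum_{C\in\cP_i}\osc_A f_{i,C},\qquad
\tau=\frac1{2n}\sum_in_i\tau_i .
\]

To prove $\tau\le\delta$ it is enough to prove $\tau_i\le\delta$. Let $E\subseteq X$ be finite and nonempty, and let $\cC$ consist of the blocks $C\in\cP_i$ with $d(E,C)<\alpha_i$. Only these contribute to $\tau_i(E)$. If $|\cC|\le1$ then $\tau_i(E)\le\delta(E)$, because each $f_{i,C}$ is $1$-Lipschitz. Otherwise choose in each $C\in\cC$ a point $y_C$ nearest to $E$. The minimality of $\alpha_i$ and \eqref{eq:cover} give
\[
|\cC|\,\alpha_i\le\delta(\{y_C:C\in\cC\})\le\delta(E)+\sum_{C\in\cC}d(E,C).
\]
Therefore $\tau_i(E)\le\sum_{C\in\cC}(\alpha_i-d(E,C))\le\delta(E)$.

Now let $A\subseteq T$, and let $j$ be the first index with $\pi_j(A)\le k$. Applying the minimality of $\alpha_i$ to pairs shows that distinct blocks of $\cP_i$ are at least $2\alpha_i$ apart. So $f_{i,C}=\alpha_i\mathbf 1_C$ on $T$. For $i<j$ it follows that $\tau_i(A)=\alpha_i\pi_i(A)\ge k\alpha_i$, and hence
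\begin{equation}\label{eq:pay}
\frac{2n}{k}\,\tau(A)\ge\sum_{i<j}n_i\alpha_i .
\end{equation}
The right side equals $\sum_{i<j}\delta(E_i)$. Each block of $\cP_j$ with more than one point is the union of the connected collection of those $E_i$, $i<j$, that it contains. So the right side is at least $\sum_{C\in\cP_j}\delta(C)$. Let $B$ contain one point of $A$ from each block of $\cP_j$ that meets $A$. These blocks and $B$ form a connected cover of $A$, and \eqref{eq:cover} completes the proof.
\end{proof}

\begin{thm}\label{thm:sqrt}
There is an $\ell_1$ semidiversity $\rho$ on $X$ such that $\rho\le34\lceil\sqrt n\,\rceil\,\delta$ on finite subsets of $X$, and $\rho\ge\delta$ on subsets of $T$. In particular, every $n$-point diversity embeds in $\ell_1$ with distortion at most $34\lceil\sqrt n\,\rceil$.
\end{thm}
\begin{proof}
Take $k=\lceil\sqrt n\,\rceil$ and $q=2$, and put $\rho=32k\sigma+(2n/k)\tau$. Then $\rho\le34k\delta$. For nonempty $A\subseteq T$, with $B$ as in Lemma~\ref{lem:merge}, we have $\delta(B)\le L(B)\le32k\sigma(B)\le32k\sigma(A)$. Hence $\delta(A)\le\rho(A)$.
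\end{proof}

When $X$ is the Urysohn diversity, this says that for each $n$-point subset there is a non-expansive map from the whole space to $\ell_1$ which contracts that subset by a factor $O(\sqrt n)$.

\section{Embeddings with few coordinates}\label{s:dim}

In this section $(X,\delta)$ is a diversity with $n\ge2$ points, and $T=X$. We fix an integer $1\le m\le\sqrt n$ and put $b=n/m$, so that $b\ge m$ and $b>1$. We prove versions of Lemmas~\ref{lem:merge} and~\ref{lem:small} that use $O(m)$ coordinates and lose a factor $O(b)$. We begin with a standard way of splitting a tree.

\begin{lem}\label{lem:split}
Let $\lambda>0$, and let $\cT$ be a connected collection of sets, each of diversity at most $\lambda$, whose diversities sum to $c$. Then $\bigcup\cT$ is covered by at most $1+c/\lambda$ sets of diversity at most $4\lambda$.
\end{lem}
\begin{proof}
Take a rooted spanning tree of the intersection graph, and weight each node by its diversity. Suppose that the proper descendants of some node have total weight at least $\lambda$, and let $v$ be a deepest such node. The subtree at each child of $v$ has weight less than $2\lambda$, so some of these subtrees have total weight in $[\lambda,3\lambda)$. By \eqref{eq:cover}, the union of their sets with $v$ has diversity at most $4\lambda$. Record this union and delete these subtrees, keeping $v$. After at most $c/\lambda$ such steps no suitable node remains. The remaining tree has weight less than $2\lambda$, and we record its union too.
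\end{proof}

\begin{lem}\label{lem:mergedim}
There is an $\ell_1$ semidiversity $\tau\le90\delta$ of dimension $12m$ such that every $A\subseteq X$ has a subset $B$ with $|B|\le5b$ and $\delta(A)\le\delta(B)+27b\,\tau(A)$.
\end{lem}
\begin{proof}
\emph{Merging in phases.} Choose $t_0>0$ with $bt_0$ less than every nonzero distance, and put $t_j=3^jt_0$. Start with the partition $\cP_0$ into singletons. For nonempty $E$, let $\nu(E)+1$ be the number of blocks of the current partition that meet $E$. In phase $j\ge1$, call $E$ \emph{eligible} if $\nu(E)\ge1$ and $\delta(E)\le bt_j$. Repeatedly choose an eligible set minimizing $\delta(E)/\nu(E)$, and merge the blocks it meets. End the phase when no set is eligible, or when the diversities of the sets chosen in this phase sum to at least $nt_j$. Let $\cP_j$ and $\nu_j$ be the partition and the function $\nu$ at that point. Stop at the first $J$ with $\cP_J=\{X\}$.

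The sets chosen in phase $j$ have total diversity at most $2nt_j$. Those chosen in phases $1,\dots,j$ therefore have total diversity at most $3nt_j$. We claim that for nonempty $A$,
\begin{equation}\label{eq:phases}
\sum_{j=0}^Jt_j\min\{m,\nu_j(A)\}\le\tfrac52\,\delta(A).
\end{equation}
Since $m\le b$, the terms with $bt_j<\delta(A)$ sum to at most $\frac32\delta(A)$. Consider a term with $bt_j\ge\delta(A)$ and $\nu_j(A)\ge1$. Then $j\ge1$, and $A$ was eligible throughout phase $j$ and at its end. So the sets $E$ chosen in this phase have total diversity at least $nt_j$, and each satisfied $\delta(E)/\nu(E)\le\delta(A)/\nu_j(A)$ when chosen. Summing over them gives
\[
nt_j\le\big(|\cP_{j-1}|-|\cP_j|\big)\,\delta(A)/\nu_j(A).
\]
The differences $|\cP_{j-1}|-|\cP_j|$ sum to $n-1$. Hence these terms contribute at most $\delta(A)$, which proves \eqref{eq:phases}.

\emph{Pieces.} For a block $C$, let $\cost(C)$ be the total diversity of the sets chosen in forming $C$ from singletons. If $|C|>1$ these sets are connected and have union $C$. So always $\delta(C)\le\cost(C)$. Put
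\[
\omega_j(C)=\frac{\cost(C)}{bt_j}+\frac{|C|}{b},\qquad\text{so that}\qquad\sum_{C\in\cP_j}\omega_j(C)\le4m .
\]
Call $C\in\cP_j$ \emph{heavy at level $j$} if $\omega_j(C)\ge1$, and \emph{light at level $j$} otherwise. Singletons are always light, and $X$ is heavy at level $J$.

Let $H$ be heavy at level $j$. By Lemma~\ref{lem:split}, it is covered by at most $2\omega_j(H)$ sets $S$ with $\delta(S)\le4bt_j$. Consider the blocks $C\subseteq H$ that are light at level $j-1$. Their weights $\omega_j(C)$ are less than $1$ and sum to at most $\omega_j(H)$. Assign each to one set $S$ that it meets. Divide the blocks assigned to each $S$ into groups of weight less than $2$, all but at most one of which have weight at least $1$. Call the union of a group a \emph{piece of level $j$}. By \eqref{eq:cover}, such a piece $Q$ satisfies
\[
\delta(Q)\le6bt_j,\qquad |Q|<2b .
\]
The block $H$ yields at most $3\omega_j(H)$ pieces. So there are at most $12m$ pieces of level $j$. They are pairwise disjoint, and each is a union of blocks of $\cP_{j-1}$. They cover every point whose block is light at level $j-1$ and heavy at level $j$.

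\emph{Coordinates.} List the pieces of level $j$ as $Q_{j,1},\dots,Q_{j,12m}$, padding with empty sets. Define
\[
f_i=\sum_{j=1}^Jt_j\mathbf 1_{Q_{j,i}},\qquad
\tau(A)=\sum_{i=1}^{12m}\osc_Af_i,\qquad
\tau^*=\sum_{i,j}t_j\chi_{Q_{j,i}} .
\]
Clearly $\tau\le\tau^*$. Fix $i$, and suppose $l$ is the highest level at which $Q_{l,i}$ cuts $A$. Since $\sum_{j<l}t_j\le t_l/2$, we have $\osc_Af_i\ge t_l/2$ and $\sum_jt_j\chi_{Q_{j,i}}(A)\le3t_l/2$. Thus $\tau^*\le3\tau$. At most $\min\{12m,2\nu_{j-1}(A)\}$ pieces of level $j$ cut $A$. So \eqref{eq:phases} gives $\tau^*\le12\cdot3\cdot\frac52\,\delta=90\delta$.

\emph{The lower bound.} If $|A|\le5b$, take $B=A$. Otherwise $A$ lies in no piece, so every piece that meets $A$ cuts it. Let $l$ be the largest level in $\{1,\dots,J\}$ with $mt_l\le\tau^*(A)$, or $l=0$ if there is none. Consider two families of sets meeting $A$.
\begin{itemize}
\item The blocks that are heavy at level $l$ and meet $A$. There are none if $l=0$. Otherwise there are at most $4m$, of total diversity at most $3nt_l\le3b\tau^*(A)$.
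\item The pieces of levels $j>l$ that meet $A$. Each contributes $t_j>\tau^*(A)/m$ to $\tau^*(A)$. So there are at most $m$, of total diversity at most $6b\tau^*(A)$.
\end{itemize}
Together they cover $A$. Indeed, if the block of a point is light at level $l$, then the point lies in a piece at the first later level where its block is heavy. Let $B$ contain one point of $A$ from each of these sets. Then $|B|\le5m\le5b$, and \eqref{eq:cover} gives $\delta(A)\le\delta(B)+9b\tau^*(A)\le\delta(B)+27b\tau(A)$.
\end{proof}

It remains to treat sets with at most $5b$ points. When $m$ is small there are too many of them for a union bound. Instead we show that only a small proportion of the tuples in $X$ are embedded badly, so that each well-separated set contains a good tuple.

\begin{lem}\label{lem:smalldim}
There is an absolute constant $m_0\ge64$ such that if $m\ge m_0$, then some $\ell_1$ semidiversity $\sigma\le\diam$ of dimension $m+21$ satisfies $\delta(B)\le4800\,b\,\sigma(B)$ whenever $|B|\le5b$.
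\end{lem}
\begin{proof}
We will arrange that for every set $B$ of at least two points, pairwise at least $\eta>0$ apart,
\begin{equation}\label{eq:sep}
\sigma(B)\ge\frac{\eta}{480}\min\big\{1,(|B|/b)^{1/2}\big\}.
\end{equation}
This suffices. If $|B|\le5b$, apply \eqref{eq:sep} to the first $i$ points of its farthest-first order to get $\eta_i\le480(5b/i)^{1/2}\sigma(B)$. Summing over $i$ gives $\delta(B)\le L(B)\le4800\,b\,\sigma(B)$.

For $|F|\ge2$ and $s\ge1$, let $t_s(F)$ be the supremum of those $t\geq 0$ for which the balls of radius $t$ about the points of $F$ are disjoint and have at most $s$ points each. Let $B$ be as in \eqref{eq:sep}, and suppose $s\ge2n/|B|$. The balls of radius $\eta/3$ about its points are disjoint, so fewer than $n/s\le|B|/2$ of them have more than $s$ points. Hence there is $B^*\subseteq B$ such that
\begin{equation}\label{eq:star}
|B^*|\ge\max\{2,n/s\},\qquad t_s(F)\ge\eta/3\ \text{ for all $F\subseteq B^*$ with $|F|\ge2$.}
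\end{equation}
We will also use that, by \eqref{eq:levels}, $\min\{\osc_Fg,t\}\ge\int_0^t\chi_{\{g\le u\}}(F)\,du$ for any function $g$.

\emph{Sets with $|B|\ge n/m^{3/2}$.} Put $s=2m^{3/2}$ and $k=\lceil m^{1/3}\rceil$, so that $s\le k^5$. Let $g=d(\cdot,Z)$, where $j$ is uniform in $\{1,\dots,5\}$ and $Z$ has density $k^{-j}/4$. Let $|F|=k+1$ and $t=t_s(F)$. Applying Lemma~\ref{lem:hit} with $N=k$ to the balls of each radius $u<t$ gives $\E\min\{\osc_Fg,t\}\ge t/40$.

Let $\sigma_1$ be the average of the oscillations of $m$ independent copies of $g$. Call $F$ bad if $\sigma_1(F)<t_s(F)/80$. By Chernoff's inequality this has probability at most $e^{-m/320}$. Fix an outcome in which at most this proportion of the $(k+1)$-subsets of $X$ are bad.

Suppose $|B|\ge n/m^{3/2}$, and take $B^*$ as in \eqref{eq:star}. If $m_0$ is large, then $|B^*|\ge n/s\ge\sqrt m/2\ge2k$, and the proportion of the $(k+1)$-subsets of $X$ that lie in $B^*$ is at least
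\[
\Big(\frac{|B^*|-k}{n}\Big)^{k+1}\ge(2s)^{-(k+1)}>e^{-m/320}.
\]
One of these subsets is not bad, so $\sigma_1(B)\ge\eta/240$.

\emph{Sets with $|B|<n/m^{3/2}$.} Now let $g=d(\cdot,Z)$, where $j\ge1$ is chosen with probability $1/(j(j+1))$ and $Z$ has density $2^{-j}/4$. Let $a\ge1$ be an integer, let $x\ne y$, and put $t=t_{2^a}(\{x,y\})$. Lemma~\ref{lem:hit} with $k=2$ and $N=1$ gives $\E\min\{|g(x)-g(y)|,t\}\ge t/(32a^2)$. So with probability at least $1/(64a^2)$,
\begin{equation}\label{eq:success}
|g(x)-g(y)|\ge t/(64a^2).
\end{equation}
Take copies $g_1,g_2,\dots$ of $g$ and uniform variables $\xi_1,\xi_2,\dots\in[0,1]$, all independent. The function $f=\sum_i\xi_ig_i/(2i^2)$ is $1$-Lipschitz. With probability at least $1-e^{-a}$, some $g_i$ with $i\le64a^3$ satisfies \eqref{eq:success}. Condition on all the functions $g_i$, take the first such $i$, and condition on all the coefficients except $\xi_i$. Then $f(x)-f(y)$ is uniform on an interval of length at least $t/(2^{19}a^8)$. Therefore
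\[
\Pr\big(|f(x)-f(y)|<2^{-a/6}t\big)\le e^{-a}+2^{20}a^82^{-a/6}\le2^{-a/7}
\]
for all $a\ge a_0$, where $a_0\ge3$ is an absolute constant.

Let $\sigma_2$ be the average of the oscillations of $21$ independent copies of $f$. Call a pair $a$-bad if the last event occurs for all $21$ copies, and let $\beta_a$ be the proportion of $a$-bad pairs. Then $\E\beta_a\le2^{-3a}$, so $\E\sum_{a\ge a_0}2^{2a+1}\beta_a<1$. Fix an outcome with $\beta_a<2^{-2a-1}$ for every $a\ge a_0$.

Suppose $|B|<n/m^{3/2}$, and choose $a$ with $2n/|B|\le2^a<4n/|B|$. Then $a\ge a_0$ if $m_0$ is large. Take $B^*$ as in \eqref{eq:star} with $s=2^a$. The proportion of pairs that lie in $B^*$ is at least $|B^*|^2/(2n^2)\ge2^{-2a-1}$. One of these pairs is not $a$-bad, so
\[
\sigma_2(B)\ge\frac{\eta}{63}\,2^{-a/6}\ge\frac{\eta}{80}\Big(\frac{|B|}{n}\Big)^{1/6}\ge\frac{\eta}{80}\Big(\frac{|B|}{b}\Big)^{1/2}.
\]
The last step uses $|B|/n\le m^{-3/2}$. Thus $\sigma=(\sigma_1+\sigma_2)/2$ satisfies \eqref{eq:sep}.
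\end{proof}

We now drop the restriction $m\le\sqrt n$.

\begin{thm}\label{thm:dim}
For all $n\ge2$ and $m\ge1$, every $n$-point diversity embeds in $\ell_1^m$ with distortion $O(\sqrt n+n/m)$.
\end{thm}
\begin{proof}
Put $m'=\lfloor\min\{m/14,\sqrt n\}\rfloor$. If $m'\ge m_0$, apply Lemmas~\ref{lem:mergedim} and~\ref{lem:smalldim} with $m'$ and $b=n/m'$. Then $\rho=4800b\sigma+27b\tau$ has dimension $13m'+21\le m$, and $\delta\le\rho\le7230\,b\,\delta$.

If $m'<m_0$ then $m$ or $n$ is bounded, so it suffices to obtain distortion $O(n)$ with one coordinate. Matou\v{s}ek \cite{Mat90} proved that every $n$-point metric space has a map $f$ to $\R$ with $d(x,y)\le|f(x)-f(y)|\le O(n)\,d(x,y)$. Order $A$ by the values of $f$, and apply \eqref{eq:cover} to the consecutive pairs. This gives $\delta(A)\le\osc_Af\le O(n)\,\delta(A)$.
\end{proof}

\section{Flows and cuts in hypergraphs}\label{s:flows}

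We recall the setting of \cite{BT14}.

\begin{defn}
A \emph{network} consists of a finite set $V$, \emph{supply edges} $E\subseteq V$ with capacities $c_E>0$, and at least one \emph{demand set} $A\subseteq V$, with demands $D_A>0$. All these sets have at least two points, and the supply edges form a connected cover of $V$. The \emph{terminals} are the points that lie in demand sets.
\end{defn}

A \emph{flow} gives, for each demand set $A$, non-negative weights to the connected collections of supply edges that cover $A$. The total weight of the collections using $E$, over all demand sets, must be at most $c_E$. Let $\Lambda$ be the largest number such that some flow gives each $A$ total weight at least $\Lambda D_A$. The \emph{sparsest cut} value is
\[
\Phi=\min_{S\subseteq V}\frac{\sum_Ec_E\chi_S(E)}{\sum_AD_A\chi_S(A)},
\]
where ratios with zero denominator are ignored. We have $\Lambda\le\Phi$, and $\Phi/\Lambda$ is the \emph{flow--cut gap}.

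Given lengths $w_E\ge0$ and a set $A$ with $|A|\ge2$, let $\delta_w(A)$ be the least total length of a connected collection of supply edges covering $A$. With value $0$ on smaller sets this is a semidiversity, and $\delta_w(E)\le w_E$. Linear programming duality gives
\begin{equation}\label{eq:dual}
\Lambda=\min_w\frac{\sum_Ec_Ew_E}{\sum_AD_A\delta_w(A)} .
\end{equation}
By \eqref{eq:levels}, every $\ell_1$ semidiversity $\rho$ on $V$ satisfies
\begin{equation}\label{eq:cutineq}
\Phi\sum_AD_A\rho(A)\le\sum_Ec_E\rho(E).
\end{equation}
The next embedding is designed for small supply edges.

\begin{lem}\label{lem:ckr}
Let $(V,\delta)$ be a finite semidiversity and let $T\subseteq V$ have $n$ points. There is an $\ell_1$ semidiversity $\rho$ on $V$ such that $\rho\ge\delta$ on subsets of $T$ and, for every $r\ge2$,
\[
\rho(E)\le\frac{8(r-1)\log(n+1)}{\log r}\,\diam(E)\qquad\text{whenever }|E|\le r .
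\]
\end{lem}
\begin{proof}
Order $T$ uniformly at random. For $R\ge0$ and $y\in T$, let the \emph{cluster} $C_y(R)$ consist of the points of $V$ that are within distance $R$ of $y$ but of no earlier point of $T$. Put
\[
\rho=2\int_0^\infty\E\sum_{y\in T}\chi_{C_y(R)}\,dR .
\]
The integrand vanishes for $R\ge\diam(V)$. If $A\subseteq T$, its first $N_A(R)+1$ points lie in different clusters. So $\rho(A)\ge\delta(A)$ by \eqref{eq:length}.

Now let $|E|\le r$, $t=\diam(E)$ and $x\in E$. For $R\in\R$ put
\[
I(R)=\{y\in T:d(x,y)\le R\},\qquad\gamma(R)=\frac{1+|I(R+t)|}{1+|I(R-t)|}.
\]
Let $M$ count the points of $I(R+t)\setminus I(R-t)$ that precede all of $I(R-t)$. Then $\E M=\gamma(R)-1$. Each point of $I(R-t)$ is within distance $R$ of all of $E$. So a cluster that meets $E$ belongs to one of these $M$ points or to the first point of $I(R-t)$, and if $M=0$ then no cluster cuts $E$. Hence at most $2M$ clusters cut $E$. Since clusters are disjoint, at most $r\le2(r-1)$ do. By concavity of the logarithm, the expected number is at most
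\[
2\min\{\gamma(R)-1,\ r-1\}\le2(r-1)\frac{\log\gamma(R)}{\log r}.
\]
Finally, $\log(1+|I(R)|)$ increases from $0$ to $\log(n+1)$, so $\int_\R\log\gamma(R)\,dR=2t\log(n+1)$.
\end{proof}

\begin{thm}\label{thm:gapupper}
A network with $n$ terminals has flow--cut gap at most $34\lceil\sqrt n\,\rceil$. If all its supply edges, or all its demand sets, have at most $r$ points, then the gap is also $O(r\log n/\log r)$.
\end{thm}
\begin{proof}
Let $T$ be the set of terminals, and let $w$ attain the minimum in \eqref{eq:dual}. Suppose that an $\ell_1$ semidiversity $\rho$ satisfies $\rho\ge\delta_w$ on demand sets and $\rho\le K\delta_w$ on supply edges. Then \eqref{eq:cutineq} gives $\Phi\le K\Lambda$. For the first claim take $\rho$ from Theorem~\ref{thm:sqrt}. For small supply edges take it from Lemma~\ref{lem:ckr}. For small demand sets, if $r\le n$, take $\rho=16rq\sigma$ from Lemma~\ref{lem:small} with $k=r$ and $q=\lceil\log n/\log r\rceil$. If $r>n$, the second claim follows from the first.
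\end{proof}

Computing $\delta_w$ is NP-hard, but the construction of Section~\ref{s:embed} can be carried out without it.

\begin{thm}\label{thm:alg}
Given a network with $n$ terminals, listed explicitly with rational capacities and demands, a deterministic polynomial-time algorithm finds a cut of ratio at most $132\sqrt n\,\Phi$.
\end{thm}
\begin{proof}
We first show how to compute, from rational lengths $w$, the coordinates of an $\ell_1$ semidiversity $\rho$ and connected collections $\cT_A$ of supply edges covering the demand sets $A$, such that
\begin{equation}\label{eq:round}
\rho(E)\le66\sqrt n\,w_E,\qquad w(\cT_A)\le\rho(A).
\end{equation}
The induced metric $d$ of $\delta_w$ is found by shortest paths. Let $k$ be the power of $2$ in $[\sqrt n,2\sqrt n)$, and identify the terminals with elements of the field of order $4k^2$. If $u,v$ are independent and uniform in this field, and $W$ is a fixed subset of size $k$ or $1$, then $\{y\in T:uy+v\in W\}$ has density $k^{-1}/4$ or $k^{-2}/4$. So $\sigma$ from Lemma~\ref{lem:small}, with $q=2$, has $O(n^2)$ explicit coordinates.

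In the proof of Lemma~\ref{lem:merge}, redefine $\alpha_i$ as the minimum of
\[
\frac1{|\cC|}\Big(w_E+\sum_{C\in\cC}d(E,C)\Big)
\]
over supply edges $E$ and sets $\cC\subseteq\cP_i$ of at least two blocks. It is found by sorting the blocks by their distance from each $E$. Merge the blocks of an optimal $\cC$, put $n_i=|\cC|$, and define $\tau$ as before. The same two cases give $\tau_i(E)\le w_E$ for every supply edge. Distinct blocks are still at least $2\alpha_i$ apart, as we see by taking for $E$ the first edge of a shortest path between them. So \eqref{eq:pay} still holds.

The optimal edge at step $i$, with shortest paths to the merged blocks, is a connected collection of length at most $n_i\alpha_i$ that meets each of these blocks. Take $j$ and $B$ as in Lemma~\ref{lem:merge}. Let $\cT_A$ consist of the collections used to form the blocks of $\cP_j$ that meet $A$, together with shortest paths of total length $L(B)$ joining the points of $B$. Then $\rho=32k\sigma+(2n/k)\tau$ satisfies \eqref{eq:round}.

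For $\lambda>0$, consider the polytope of all $w\ge0$ such that $\sum_Ec_Ew_E\le\lambda$, and $\sum_AD_Aw(\cT_A)\ge1$ for every choice of connected covers $\cT_A$. By \eqref{eq:dual} it is empty only if $\lambda<\Lambda$. Run the ellipsoid method \cite{GLS} on it. At a query $w$ satisfying the first two conditions, compute $\rho$ and the $\cT_A$ as above. If $\sum_AD_Aw(\cT_A)<1$, return this violated constraint. Otherwise \eqref{eq:round} and \eqref{eq:levels} show that a level set of some coordinate of $\rho$ has ratio at most $66\sqrt n\,\lambda$, and we stop. So in polynomial time we either find such a cut or learn that $\lambda<\Lambda\le\Phi$. Start at $\lambda=\min_Ec_E/\sum_AD_A\le\Phi$, and double $\lambda$ until a cut is found. At that point $\lambda\le2\Phi$.
\end{proof}

\section{Optimality of the bounds}\label{s:lower}

In the next two examples, capacities and demands are given by the distributions of random sets. Outcomes with only one point are discarded.

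\begin{prop}\label{prop:plane}
Let $q\ge5$ be prime and $n=q^2+q+1$. There is a network on $n$ points, all of whose supply edges and demand sets have $q+1$ points, with gap at least $(q-3)/4$. There is also an $n$-point diversity all of whose $\ell_1$ embeddings have distortion at least $(q-3)/4$.
\end{prop}
\begin{proof}
Let $V$ be the projective plane over $\mathbb F_q$. The supply is a uniformly random line. The demand is the image of a nondegenerate conic under a uniformly random projective transformation. Let $\delta$ be the diversity $\delta_w$ for unit lengths. A line has diversity $1$. A conic has $q+1$ points, no three collinear, so its diversity is at least $(q+1)/2$.

Let $0<|S|\le n/2$ and $\mu=|S|(q+1)/n\le(q+1)/2$. The random conic meets $S$ with probability at most $\min\{1,\mu\}$. Let $Y$ be the number of points of $S$ on the random line. Then $\E Y=\mu$ and $\E[Y(Y-1)]=|S|(|S|-1)/n\le\mu^2$, so $Y$ has variance at most $\mu$. The inequalities of Cauchy--Schwarz and Chebyshev give
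\[
\Pr(Y>0)\ge\frac{\mu}{1+\mu}\ge\frac{\min\{1,\mu\}}2,\qquad
\Pr(Y=q+1)\le\frac{4\mu}{(q+1)^2}\le\frac{2\min\{1,\mu\}}{q+1}.
\]
Hence $\Phi\ge\frac12-\frac2{q+1}$. By \eqref{eq:dual}, the gap is at least $\Phi(q+1)/2\ge(q-3)/4$. If $\delta\le\rho\le K\delta$ for an $\ell_1$ semidiversity $\rho$, then \eqref{eq:cutineq} gives the same bound for $K$.
\end{proof}

\begin{thm}\label{thm:main}
For all $n\ge2$ and $m\ge1$ we have $K(n,m)=\Theta(\sqrt n+n/m)$.
\end{thm}
\begin{proof}
The upper bound is Theorem~\ref{thm:dim}. Proposition~\ref{prop:plane} and Bertrand's postulate give $K(n,m)=\Omega(\sqrt n)$. For the other term (compare \cite[Prop.~14]{BT14}), let $|X|=n$ and $\delta(A)=|A|-1$ for nonempty $A$. Suppose $\delta\le\rho\le K\delta$, with $\rho$ of dimension $m$. Let $B$ consist of a maximizer and a minimizer of each coordinate. Then $n-1\le\rho(X)=\rho(B)\le K(2m-1)$.
\end{proof}

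For small $r$ we use expanders, as in the case of graphs \cite{LR,LLR}. There is a constant $\Delta$ such that, for every perfect square $n$, some $\Delta$-regular multigraph on $n$ vertices has a random walk operator of norm at most $1/2$ on the functions of mean zero. A fixed power of the Margulis--Gabber--Galil graph will do \cite[Section~8]{HLW}.

\begin{prop}\label{prop:expander}
Let $n$ be a perfect square and $2\le r\le n^{1/4}$. Put $h=\lceil\log_2r\rceil$ and $l=\lfloor\log n/(8h\log\Delta)\rfloor$. There is a network on $n$ points, all of whose supply edges and demand sets have at most $r$ points, with gap at least $rl/384$.
\end{prop}
\begin{proof}
Choose a uniform vertex $v$ of the expander, and run $r$ independent random walks of length $h$ from $v$. The supply is the set of their endpoints. The demand is the set formed by $r$ independent uniform vertices.

Let $|S|=\theta n$ with $0<\theta\le1/2$, and put $\mu=r\theta$. The demand set is cut with probability at most $\min\{1,\mu\}$. Let $p=p(v)$ be the probability that a walk from $v$ ends in $S$. Then $\E p=\theta$ and $\E p^2\le\theta^2+\theta(1-\theta)/r$. So $Y=rp(1-p)$ satisfies $\mu/4\le\E Y\le\mu$ and $\E Y^2\le\mu^2+\mu$.

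Put $p'=\min\{p,1-p\}$. The supply edge is cut if the first walk ends on the more likely side of the cut and another walk ends on the other side. Given $v$, this has probability at least
\[
\frac12\big(1-(1-p')^{r-1}\big)\ge\frac12\cdot\frac{(r-1)p'}{1+(r-1)p'}\ge\frac14\cdot\frac{Y}{1+Y}.
\]
By Cauchy--Schwarz,
\[
\E\frac{Y}{1+Y}\ge\frac{(\E Y)^2}{\E Y+\E Y^2}\ge\frac{\mu}{16(2+\mu)}\ge\frac{\min\{1,\mu\}}{48}.
\]
Hence the supply edges form a connected cover, and $\Phi\ge1/192$.

Now give each supply edge length $1$. Two points of a supply edge are joined by a walk of length $2h$. So a ball of radius $2l$ in the induced metric of $\delta_w$ has at most $\Delta^{4hl}\le\sqrt n$ points. With probability at least $1-\binom r2/\sqrt n\ge1/2$, the $r$ demand points are pairwise more than $2l$ apart. A connected collection covering them then contains a chain of edges from each of them to another. The first $l$ edges of a shortest such chain lie in the ball of radius $l$ about its starting point, and these $r$ balls are disjoint. Thus $\sum_AD_A\delta_w(A)\ge rl/2$, while $\sum_Ec_Ew_E\le1$. The result follows from \eqref{eq:dual}.
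\end{proof}

\begin{thm}\label{thm:gap}
Let $n,r_1,r_2\ge2$ and $r=\min\{r_1,r_2\}$. Consider the networks with at most $n$ terminals, supply edges of size at most $r_1$, and demand sets of size at most $r_2$. The supremum of their flow--cut gaps is
\[
\Theta\Big(\min\Big\{\sqrt n,\ \frac{r\log n}{\log r}\Big\}\Big).
\]
\end{thm}
\begin{proof}
The upper bound is Theorem~\ref{thm:gapupper}. Every gap is at least $1$, so for the lower bound we may assume that $n$ is large. Fix a small absolute constant $\epsilon>0$. If $r\le n^\epsilon$, apply Proposition~\ref{prop:expander} to the largest square not exceeding $n$. There $l=\Omega(\log n/\log r)$. If $r>n^\epsilon$, the required bound is $\Omega(x)$ with $x=\min\{r,\sqrt n\}$. Apply Proposition~\ref{prop:plane} with a prime $q\in[x/4,x/2]$.
\end{proof}

Our embeddings use the values of $\delta$ on large sets. Contrary to the conjecture in \cite{BTopen}, this cannot be avoided.

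\begin{prop}\label{prop:metriconly}
Let $n\ge4$. Any rule that chooses an $\ell_1$ embedding from the induced metric alone has distortion at least $\lfloor n/2\rfloor-1$ on some $n$-point diversity.
\end{prop}
\begin{proof}
Let $\rho$ be the $\ell_1$ semidiversity that the rule produces when all nonzero distances are $1$. Take disjoint sets $A,B$ of size $\lfloor n/2\rfloor$, named so that $\rho(A)\ge\rho(B)$. Partition the points into the block $A$ and singletons, and let $\nu(E)+1$ be the number of blocks meeting $E$. For $|E|\ge2$ put $\delta(E)=\max\{1,\nu(E)\}$. This is a maximum of two semidiversities, so it satisfies (D2), and all its nonzero distances are $1$. But $\delta(A)=1$ and $\delta(B)=\lfloor n/2\rfloor-1$.
\end{proof}

\section{Questions}

With no restriction on the dimension, our results and the prime number theorem place the optimal distortion between $(\frac14-o(1))\sqrt n$ and $(34+o(1))\sqrt n$. We have not tried to optimize these constants. It would be interesting to know whether the ratio to $\sqrt n$ has a limit, and whether projective planes are close to extremal.

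The same problem can be posed for restricted classes. Two natural ones are the diversities of negative type \cite{WBT}, for which $\Omega(\sqrt{\log n})$ is a lower bound, and the submodular diversities \cite{BT26}.

Finally, Theorem~\ref{thm:gap} shows that no algorithm which compares its cut with the maximum flow can improve the order of the ratio in Theorem~\ref{thm:alg}. We do not know whether a stronger relaxation achieves ratio $n^{1/2-\epsilon}$ for hypergraph sparsest cut.

\begin{thebibliography}{99}

\bibitem{ABN} I.~Abraham, Y.~Bartal and O.~Neiman. Advances in metric embedding theory. \emph{Adv. Math.} 228 (2011), 3026--3126.

\bibitem{AR} Y.~Aumann and Y.~Rabani. An $O(\log k)$ approximate min-cut max-flow theorem and approximation algorithm. \emph{SIAM J. Comput.} 27 (1998), 291--301.

\bibitem{BDFKNR} A.~Badanidiyuru, S.~Dobzinski, H.~Fu, R.~Kleinberg, N.~Nisan and T.~Roughgarden. Sketching valuation functions. \emph{Proc. SODA}, 2012.

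\bibitem{Bourgain} J.~Bourgain. On Lipschitz embedding of finite metric spaces in Hilbert space. \emph{Israel J. Math.} 52 (1985), 46--52.

\bibitem{BNT} D.~Bryant, A.~Nies and P.~Tupper. A universal separable diversity. arXiv:1509.07173.

\bibitem{BT12} D.~Bryant and P.~Tupper. Hyperconvexity and tight-span theory for diversities. \emph{Adv. Math.} 231 (2012), 3172--3198.

\bibitem{BT14} D.~Bryant and P.~Tupper. Diversities and the geometry of hypergraphs. \emph{Discrete Math. Theor. Comput. Sci.} 16 (2014). arXiv:1312.5408.

\bibitem{BTopen} D.~Bryant and P.~Tupper. Open problem statement: minimal distortion embeddings of diversities in $\ell_1$. arXiv:1712.01960.

\bibitem{BT26} D.~Bryant and P.~Tupper. Submodular and strongly submodular functions and diversities. arXiv:2608.11468.

\bibitem{CKR} G.~C\u{a}linescu, H.~Karloff and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.} 34 (2005), 358--372.

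\bibitem{FRT} J.~Fakcharoenphol, S.~Rao and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. System Sci.} 69 (2004), 485--497.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{GMNS} S.~Guha, A.~Moss, J.~Naor and B.~Schieber. Efficient recovery from power outage. \emph{Proc. STOC}, 1999.

\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

\bibitem{JS} A.~D.~Jozefiak and F.~B.~Shepherd. Diversity embeddings and the hypergraph sparsest cut. arXiv:2303.04199.

\bibitem{KR} P.~Klein and R.~Ravi. A nearly best-possible approximation algorithm for node-weighted Steiner trees. \emph{J. Algorithms} 19 (1995), 104--115.

\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46 (1999), 787--832.

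\bibitem{LLR} N.~Linial, E.~London and Y.~Rabinovich. The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica} 15 (1995), 215--245.

\bibitem{Mat90} J.~Matou\v{s}ek. Bi-Lipschitz embeddings into low-dimensional Euclidean spaces. \emph{Comment. Math. Univ. Carolin.} 31 (1990), 589--600.

\bibitem{Mat97} J.~Matou\v{s}ek. On embedding expanders into $\ell_p$ spaces. \emph{Israel J. Math.} 102 (1997), 189--197.

\bibitem{WBT} P.~Wu, D.~Bryant and P.~Tupper. Negative type diversities, a multi-dimensional analogue of negative type metrics. arXiv:1809.06523.

\end{thebibliography}

\end{document}
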